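\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\ID}{\operatorname{ID}}
\newcommand{\CONGEST}{\mathsf{CONGEST}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\epsilon}

\title{A Simple Proof of Deterministic Distributed\\ Expander Decomposition and Routing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chang and Saranurak [FOCS 2020] proved that an $(\eps,\phi)$-expander decomposition with $\phi=\poly(\eps)2^{-O(\sqrt{\log n\log\log n})}$ can be found in $\poly(\eps^{-1})2^{O(\sqrt{\log n\log\log n})}$ deterministic rounds of $\CONGEST$. We give a short proof of this theorem, including its tradeoff between conductance and time. The proof is one induction on the number of edges, and its only algorithmic black box is a low-diameter decomposition.

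Two changes account for the simplification. We play cut-matching games on \emph{overlapping} groups, so the resulting expanders are already glued together. We also never extract a sparse cut from a failed flow: we delete the overloaded edges and let the next low-diameter decomposition split the graph.

The same construction gives a short proof of deterministic expander routing, with the improved round complexity $\poly(\phi^{-1})2^{O(\sqrt{\log n\log\log n})}$ of Chang, Huang, and Su [PODC 2024].
\end{abstract}

\section{Introduction}

We work in the $\CONGEST$ model. The network is an $n$-vertex graph $G=(V,E)$ whose vertices have distinct $O(\log n)$-bit identifiers, know $n$, and compute for free. Time is divided into synchronous rounds, and in one round an edge carries $O(\log n)$ bits in each direction.

\paragraph{Expander routing.}
Suppose that $G$ has conductance $\phi$ and that every vertex $v$ has to send and receive up to $\deg(v)$ messages, addressed by identifier. Ghaffari, Kuhn, and Su~\cite{GKS17} solved this problem in $\poly(\phi^{-1})n^{o(1)}$ rounds using randomness. Chang and Saranurak~\cite{CS20} gave a deterministic algorithm taking $\poly(\phi^{-1})2^{O(\log^{2/3}n\log^{1/3}\log n)}$ rounds, and Chang, Huang, and Su~\cite{CHS24} reduced the exponent to $O(\sqrt{\log n\log\log n})$.

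\paragraph{Expander decompositions.}
An \emph{$(\eps,\phi)$-expander decomposition} deletes at most $\eps|E|$ edges so that every remaining component that has an edge has conductance at least $\phi$. As in~\cite{CS20}, the components need not be vertex-induced subgraphs. Such a decomposition always exists with $\phi=\Omega(\eps/\log n)$~\cite{GR99,KVV04}.

\paragraph{Distributed expander decompositions.}
The first distributed algorithms were randomized~\cite{CPZ19,CS19}. Chang and Saranurak~\cite{CS20} obtained a deterministic one, building on the sequential algorithm of Chuzhoy et al.~\cite{CGL20}. Two of its components can now be replaced. Chang and Ghaffari~\cite{CG21} gave low-diameter decompositions with small strong diameter. Haeupler, Hershkowitz, and Saranurak~\cite{HHS23} simplified the matching player by computing maximal sets of short disjoint paths, using multiplicative weights, flow rounding, and cycle covers. The simplest previous proof that we know is that of~\cite{CS20} with these two replacements.

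\subsection{Our Contribution}

We give a new proof of the main theorem of~\cite{CS20}, in its general form.

\begin{theorem}[Deterministic expander decomposition]\label{thm-decomp}
For all $0<\eps<1$ and $\sqrt{\log\log n/\log n}\le\gamma\le1$, a deterministic algorithm finds an $(\eps,\phi)$-expander decomposition with $\phi=\poly(\eps)\log^{-O(1/\gamma)}n$ in $\poly(\eps^{-1})n^{O(\gamma)}$ rounds. The smallest $\gamma$ gives $\phi=\poly(\eps)2^{-O(\sqrt{\log n\log\log n})}$ in $\poly(\eps^{-1})2^{O(\sqrt{\log n\log\log n})}$ rounds.
\end{theorem}

Apart from textbook facts, the proof uses only a low-diameter decomposition, as does the proof in~\cite{CS20}. A short additional argument recovers the routing theorem of~\cite{CS20}, with the bound of~\cite{CHS24}.

\begin{theorem}[Deterministic expander routing]\label{thm-route}
Let $\phi>0$ and $L\ge1$ be given. Suppose that $G$ has conductance at least $\phi$, and that each vertex $v$ sends and receives at most $L\deg(v)$ messages of $O(\log n)$ bits. A deterministic algorithm delivers all of them in $L\cdot\poly(\phi^{-1})2^{O(\sqrt{\log n\log\log n})}$ rounds.
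\end{theorem}

The bounds are not new; the contribution is the proof. The algorithms for triangle finding and minimum spanning trees in~\cite{CS20} use these two theorems as black boxes, so they follow as before.

\subsection{Preliminaries}

\paragraph{Basic notation.}
Graphs have no loops but may have parallel edges, which count as separate links. The letter $n$ always refers to the input network, and we assume $n\ge4$. Every graph in the recursion has at most $n^2$ vertices and edges. The constants in $O(\cdot)$ and $\poly(\cdot)$ do not depend on the depth of the recursion. A number of size $\poly(n/\eps)$ counts as one message, at a cost absorbed by $\poly(\eps^{-1})$. In a graph of diameter $h$, a BFS tree supports broadcasts, sums, maxima, and prefix sums in $O(h)$ rounds.

\paragraph{Conductance.}
For a vertex set $S$, let $\vol(S)$ be the sum of its degrees and $\partial S$ the set of edges leaving it. The \emph{conductance} of a graph is the minimum of $|\partial S|/\min\{\vol(S),\vol(\bar S)\}$ over nontrivial cuts $S$. A graph of conductance $\phi$ has diameter $O(\phi^{-1}\log n)$.

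\paragraph{Robustness.}
We use a form of expansion that suits counting arguments. For $\kappa\ge1$, a graph $X$ without isolated vertices is \emph{$\kappa$-robust} if, for every $D\subseteq E(X)$, all but at most $\kappa|D|$ edges of $X$ lie in a single component of $X-D$. Such a graph has conductance at least $1/(2\kappa)$. Indeed, for $D=\partial S$ that component lies on one side of the cut, so at most $\kappa|\partial S|$ edges touch the other side.

A \emph{$\kappa$-robust $\eps$-decomposition} deletes at most an $\eps$ fraction of the edges so that every remaining component that has an edge is $\kappa$-robust. These components are its \emph{clusters}. The usual charging argument, repeated in \cref{app-exist}, gives the following.

\begin{lemma}[Existence]\label{lem-exist}
Every graph has an $O(\eps^{-1}\log n)$-robust $\eps$-decomposition.
\end{lemma}

\paragraph{Low-diameter decompositions.}
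Our one black box is the edge version of~\cite[Theorem 1.2]{CG21}; see also~\cite[Theorem 5.3]{HHS23}.

\begin{lemma}[Low-diameter decomposition~\cite{CG21}]\label{lem-ldd}
For $0<\delta<1$, a deterministic algorithm taking $\poly(\delta^{-1},\log n)$ rounds deletes at most a $\delta$ fraction of the edges so that every remaining component has diameter at most $h$, where $h=\poly(\delta^{-1},\log n)$ is a known positive integer.
\end{lemma}

\subsection{Technical Overview}

\paragraph{The known recursion.}
In the cut-matching game~\cite{KRV09} as played in~\cite{KKOV07}, one repeatedly finds a balanced sparse cut of a virtual graph and routes a matching across it in the network. An entropy argument shows that after $O(\log n)$ iterations no such cut is left. To find the cuts deterministically, Chuzhoy et al.~\cite{CGL20} play $k$ games on groups of size about $n/k$ and recurse. We keep this plan. We also keep their final matching into the large expander, and the idea of~\cite{CS20} to output the union of the routing paths. Our cut player is itself an expander decomposition, an option pointed out in~\cite{HHG25}. Thus the statement proved by induction is the theorem itself.

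Much of the length of~\cite{CS20} lies around this plan. The graph is reduced to bounded degree using explicit expanders. Failed flows are turned into sparse cuts, which are merged and then rebalanced. The $k$ expanders are combined by solving a further cut problem and comparing inner with outer sparsity. The recursive calls need a separate diameter reduction. Our proof has none of these steps.

\paragraph{Overlapping groups.}
We play on the edges of the network, which makes degrees irrelevant. Each edge is labelled by a \emph{pair} $\{i,j\}\subseteq[k]$ and joins both game $i$ and game $j$. This only doubles the size of the games, but now any two groups intersect. If the expanders cover most of their groups, then most of them meet more than half of the others. Any two such expanders meet a common third one. This pigeonhole argument is the entire combining step.

\paragraph{Distances in place of cuts.}
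The matching player greedily routes along short paths and stops using an edge once it is overloaded, as in~\cite{CK19}. Few edges become overloaded. If most of the graph still has small diameter without them, then greedy routing cannot have left much unmatched, and we obtain an expander. Otherwise we delete them, and the next low-diameter decomposition necessarily splits the graph. Separation by distance appears in the sequential algorithms of~\cite{Chu23,CKPS23}. Here it never has to be converted into a cut, or even verified. The paths are found by the parallel depth-first search of Goldberg, Plotkin, and Vaidya~\cite{GPV93}, which \cite{CS20} also uses. We run it in a layered copy of the graph, as is done for flows in~\cite{HHS23}, and let vertices hand out arcs. Then neither blocking-flow stages nor a matching subroutine is needed.

\paragraph{Expander routing.}
Following~\cite{CHS24}, we reuse the hierarchy built by the decomposition, reduce routing to sorting, and move messages by meeting in the middle. All data movement is done by one lemma on diffusion with rounding, in the spirit of~\cite{RSW98}.

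\subsection{Organization}

\cref{sec-main} derives \cref{thm-decomp} from one subroutine, which \cref{sec-sub} constructs. \cref{sec-route} proves \cref{thm-route}. The appendices contain the short proofs of three auxiliary lemmas.

\section{Distributed Expander Decomposition}\label{sec-main}

This section gives the induction behind \cref{thm-decomp}. All levels of the recursion share the parameters
\[
\tau=\lceil20\ln n\rceil,\qquad \eps_0=\frac1{50\tau},\qquad k=\tau\lceil n^\gamma\rceil .
\]
A level that is run with parameter $\eps$ also uses
\[
\eta=\frac{\eps}{200},\qquad r=\left\lceil\frac{160\ln n}{\eta}\right\rceil+1,\qquad \delta=\frac{\eps}{4r},\qquad c=\left\lceil\frac{2\tau h}{\delta}\right\rceil,
\]
where $h$ is the diameter that \cref{lem-ldd} guarantees for $\delta$. The numbers $r,h,c$ are all $\poly(\eps^{-1},\log n)$, independently of $k$.

\paragraph{Induction hypothesis.}
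Fix $\mu\le n^2$. We assume an algorithm $\cA$ that, in $R_0$ rounds, finds a $\kappa_0$-robust $\eps_0$-decomposition of any graph with at most $\tau\mu/k$ edges. We will decompose graphs with at most $\mu$ edges, using the following subroutine.

\begin{lemma}[Expander or separation]\label{lem-sub}
Let $P$ be a graph of diameter at most $h$ with $m$ edges, where $k^2/\eta\le m\le\mu$. In $\poly(\eps^{-1},\log n)\cdot(k^2+R_0+\kappa_0)$ rounds we can find one of the following.
\begin{description}
\item[Expander:] An $O(ch^2\tau\kappa_0)$-robust subgraph $X$ of $P$ with at least $(1-\eps/2)m$ edges.
\item[Separation:] A set $F$ of at most $\delta m$ edges such that every subgraph of $P-F$ of diameter at most $h$ has at most $(1-\eta/80)m$ edges.
\end{description}
\end{lemma}

\subsection{Main Algorithm}

Initially all edges are \emph{active}. We repeat the following phase $r$ times.
\begin{enumerate}
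\item Apply \cref{lem-ldd} to the graph of active edges. Call the remaining components that have an edge \emph{pieces}, and process the pieces in parallel.
\item If a piece has fewer than $k^2/\eta$ edges, gather it at one vertex and decompose it there by \cref{lem-exist}, with parameter $\eps/2$. The piece is now \emph{finished}, and its edges cease to be active.
\item To any other piece $P$, apply \cref{lem-sub}. If the result is $X$, make $X$ a cluster, delete the other edges of $P$, and declare $P$ finished. If the result is $F$, delete $F$ and leave the other edges active.
\end{enumerate}

\paragraph{Termination.}
A piece in any phase after the first is a subgraph of diameter at most $h$ of $P-F$, for an unfinished piece $P$ of the previous phase. Hence a piece in phase $r$ has at most $(1-\eta/80)^{r-1}n^2\le1$ edges, and Step~2 finishes it. Finished pieces are vertex-disjoint, so the clusters are too.

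\paragraph{The number of deleted edges.}
In one phase, Step~1 and the sets $F$ delete at most a $2\delta$ fraction of all edges. Over $r$ phases this is an $\eps/2$ fraction. Each finished piece loses at most an $\eps/2$ fraction of its own edges. The total is at most an $\eps$ fraction.

\paragraph{Round complexity.}
Step~2 takes $O(h+k^2/\eta)$ rounds. We have therefore found a $\kappa$-robust $\eps$-decomposition in $R$ rounds, where
\begin{equation}\label{eq-rec}
\kappa\le\poly(\eps^{-1},\log n)\cdot\kappa_0,\qquad R\le\poly(\eps^{-1},\log n)\cdot(k^2+R_0+\kappa_0).
\end{equation}

\begin{proof}[Proof of \cref{thm-decomp}]
Start with $\mu=n^2$. Each level divides $\mu$ by $k/\tau\ge n^\gamma$. After $d=\lceil2/\gamma\rceil$ levels at most one edge remains, and a single edge is $1$-robust. Every level below the top is run with parameter $\eps_0$, so its factors in \eqref{eq-rec} are $\poly(\log n)$. Thus
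\[
\kappa\le\poly(\eps^{-1})\log^{O(d)}n,\qquad R\le\poly(\eps^{-1})\,k^2\log^{O(d)}n .
\]
The lower bound on $\gamma$ gives $\log^{O(d)}n\le n^{O(\gamma)}$. The clusters have conductance at least $1/(2\kappa)$.
\end{proof}

\paragraph{A note on local computation.}
Step~2 uses exhaustive search, which the model allows. It is needed only for the tradeoff. A small piece is itself $(k^2/\eta)$-robust, and making it a cluster still gives the bounds stated for the smallest $\gamma$.

\section{Finding an Expander or a Separation}\label{sec-sub}

This section proves \cref{lem-sub}.

\subsection{Cut-matching Game}

We need one lemma for each player. The first serves the matching player and is proved in \cref{app-paths}.

\begin{lemma}[Nearly maximal short paths]\label{lem-paths}
Let the vertices of a graph with at most $m$ edges hold any number of \emph{sources} and \emph{sinks}, and let $0<\theta<1$. In $O(c^2h^2/\theta)$ rounds we can give each source a walk of length at most $h$ starting at its vertex, called its \emph{trail}, and declare each source \emph{matched}, \emph{rejected}, or \emph{late}, so that the following hold.
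\begin{enumerate}
\item[(a)] The matched sources are matched to distinct sinks, located at the ends of their trails.
\item[(b)] The trails traverse each edge at most $2ch$ times in total.
\item[(c)] At most $\theta m$ sources are late.
\item[(d)] Every walk of length at most $h$ from a rejected source to an unmatched sink contains an edge that the trails traverse at least $c$ times.
\end{enumerate}
\end{lemma}

The second is the entropy bound of~\cite{KKOV07}, in a form that allows partial matchings. It is proved in \cref{app-entropy}.

\begin{lemma}[Length of the game]\label{lem-entropy}
For $1\le i\le\tau$, let $(S_i,T_i)$ be a partition of a fixed set of size $s$, and let $M_i$ be a matching between $S_i$ and $T_i$. Let $e_i$ be the number of edges of $M_1,\dots,M_{i-1}$ between $S_i$ and $T_i$, counted with multiplicity. Then $\sum_i(|M_i|-2e_i)\le s\ln s$.
\end{lemma}

\subsection{Simultaneous Games on Overlapping Groups}

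\paragraph{Groups.}
Put $b=\lfloor m/\binom k2\rfloor$ and $N=b\binom k2$, so that $N\ge(1-\eta)m$. Number the edges of $P$ using a BFS tree, and call the first $N$ of them \emph{terminals}. Each terminal is located at one of its two endpoints. Label the terminals by the two-element subsets of $[k]$, using every subset $b$ times. The \emph{group} $V_j$ consists of the terminals whose label contains $j$. So each terminal lies in two groups, any two groups share $b$ terminals, and each group has size
\[
s=(k-1)b=2N/k\ge m/k .
\]

Each group has a virtual graph $H_j$ with vertex set $V_j$, initially without edges. The \emph{load} of an edge of $P$ is the number of times it is traversed by all the trails computed so far, matched or not. An edge is \emph{saturated} if its load is at least $c$. We perform $\tau$ iterations of the following two steps, for the groups that have not yet stopped.

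\paragraph{Cut player.}
Simulate $\cA$ on all the graphs $H_j$ in parallel. This is allowed because $H_j$ has at most $\tau s/2\le\tau\mu/k$ edges. Then partition $V_j$ into $S$ and $T$ as follows.
\begin{itemize}
\item If some cluster $C_j$ has more than $s/2$ vertices, let $T=V(C_j)$. This iteration is the \emph{final} one for the group, which stops after it.
\item Otherwise, list the components of the decomposition, including isolated vertices. Let $S$ be the union of the shortest prefix that has at least $s/4$ vertices. Then $|S|,|T|\ge s/4$. The edges of $H_j$ between $S$ and $T$ were all deleted by $\cA$, so there are at most $\eps_0\tau s/2=s/100$ of them.
\end{itemize}

\paragraph{Matching player.}
For one group after another, apply \cref{lem-paths} to the currently unsaturated edges of $P$, with sources $S$, sinks $T$, and $\theta=\eta/(4k)$. At most $\eta s/4$ sources are late. Update the loads, and add the resulting matching to $H_j$. The \emph{route} of a new virtual edge $\{e,f\}$ is its trail together with the two edges $e$ and $f$. It is a connected subgraph of $P$ with at most $h+2$ edges.

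\paragraph{Congestion.}
A saturated edge is never used again, so all loads stay below $c+2ch\le3ch$. A terminal is incident to at most $2\tau$ virtual edges. Hence each edge of $P$ lies in at most $3ch+2\tau\le4ch$ routes.

\paragraph{Output.}
If group $j$ had a final iteration, let $Y_j$ be $C_j$ together with the matching of that iteration. Otherwise let $Y_j$ have no vertices. A terminal is \emph{missed} if it lies in $V_j\setminus V(Y_j)$ for some $j$.
\begin{itemize}
\item If more than $\eta N$ terminals are missed, output the set $F$ of saturated edges.
\item Otherwise, let $J$ be the set of indices $j$ such that $V_j$ contains at most $s/8$ missed terminals, and let $Y=\bigcup_{j\in J}Y_j$. Output the union $X$ of the routes of the edges of $Y$.
\end{itemize}

\subsection{Separating the Graph}

\begin{lemma}[Many missed terminals]\label{lem-sep}
If the algorithm outputs $F$, then $F$ is a separation as in \cref{lem-sub}.
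\end{lemma}
\begin{proof}
There are at most $k\tau s=2\tau N$ trails, each of length at most $h$. So $|F|\le2\tau Nh/c\le\delta m$.

Let $K$ be a subgraph of $P-F$ of diameter at most $h$. Let $o$ be the number of terminals that are not edges of $K$, and let $o_j$ be the number of these in $V_j$. We claim that every matching $M$ found for group $j$ satisfies
\begin{equation}\label{eq-match}
|M|\ge\min\{|S|,|T|\}-o_j-\eta s/4 .
\end{equation}
The edges of $K$ are never saturated. So they were available when $M$ was computed, and the trails of that call traverse each of them fewer than $c$ times. If some source in $K$ was rejected, then \cref{lem-paths}(d) shows that every sink in $K$ was matched. If none was, then every source in $K$ is matched or late. Both cases give \eqref{eq-match}.

Suppose that $o_j\le s/10$. By \eqref{eq-match}, every iteration that is not final has $|M|\ge s/7$. If none of the $\tau$ iterations were final, the sum in \cref{lem-entropy} would be at least
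\[
\tau(s/7-s/50)>\tau s/10\ge2s\ln n\ge s\ln s,
\]
which is impossible. So the group has a final iteration. In it $|S|<|T|$, and \eqref{eq-match} gives
\[
|V_j\setminus V(Y_j)|=|S|-|M|\le10o_j+\eta s/4 .
\]
The bound $|V_j\setminus V(Y_j)|\le10o_j+\eta s/4$ also holds when $o_j>s/10$, because $|V_j|=s$. Summing over $j$, at most $20o+\eta N/2$ terminals are missed. Since more than $\eta N$ are missed, $o>\eta N/40\ge\eta m/80$.
\end{proof}

\subsection{Combining the Expanders}

\begin{lemma}[Few missed terminals]\label{lem-glue}
If the algorithm outputs $X$, then $X$ is an expander as in \cref{lem-sub}.
\end{lemma}
\begin{proof}
Counted once in each of their two groups, the missed terminals number at most $2\eta N=\eta ks$. Therefore
\begin{equation}\label{eq-J}
k-|J|\le8\eta k .
\end{equation}
Every vertex of $Y$ is an edge of $X$. A terminal that is not a vertex of $Y$ is missed or lies in a group outside $J$. Counting also the edges that are not terminals, $X$ omits at most $\eta m+\eta N+8\eta ks\le18\eta m\le\eps m/2$ edges of $P$.

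To prove robustness, fix $D\subseteq E(X)$. Call an edge of $Y$ \emph{broken} if its route contains an edge of $D$. There are $x\le4ch|D|$ broken edges, of which $x_j$ lie in $Y_j$.

\emph{Inside a group.}
For $j\in J$, remove the broken edges from $Y_j$, and let $Z_j$ be the vertex set of a component with the most vertices. Since $C_j$ is $\kappa_0$-robust, all but $2\kappa_0x_j$ of its vertices remain in one component. Each of these exceptions has at most one partner in the final matching, and at most $x_j$ edges of that matching are broken. Hence $|V(Y_j)\setminus Z_j|\le5\kappa_0x_j$. Call a terminal \emph{lost} if it lies in $V(Y_j)\setminus Z_j$ for some $j\in J$. The number of lost terminals is $\lambda\le5\kappa_0x$.

\emph{Between groups.}
Call $j\in J$ \emph{healthy} if $V_j$ contains at most $s/8$ lost terminals. The other groups in $J$ number at most $16\lambda/s$, so they contain at most $16\lambda$ terminals.

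Let $j$ be healthy. In $V_j$, at most $s/8$ terminals are missed and at most $s/8$ are lost. By \eqref{eq-J}, at most $8\eta kb\le s/8$ have their other index outside $J$. Each remaining terminal lies in $Z_j\cap Z_i$, where $\{i,j\}$ is its label. There are more than $s/2=(k-1)b/2$ of them, and each label occurs $b$ times. Counting $i=j$, we find that $Z_j$ meets $Z_i$ for more than $k/2$ indices $i$. So for any two healthy $j$ and $j'$, some $Z_i$ meets both $Z_j$ and $Z_{j'}$. Thus the sets $Z_j$ of all healthy groups lie in one component $Q$ of $Y$ minus the broken edges. (If no group is healthy, let $Q$ be any component.)

\emph{Back in the network.}
A vertex of $Y$ outside $Q$ is lost or belongs to a group of $J$ that is not healthy. There are at most $17\lambda$ such vertices. So at most $x+2\tau\cdot17\lambda=O(\tau\kappa_0x)$ edges of $Y$ are not edges of $Q$. The routes of the edges of $Q$ avoid $D$. They form a connected subgraph, since the routes of adjacent virtual edges share a terminal. Every other edge of $X$ lies on one of the remaining $O(\tau\kappa_0x)$ routes, and these contain $O(h\tau\kappa_0x)=O(ch^2\tau\kappa_0|D|)$ edges.
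\end{proof}

\subsection{Round Complexity Analysis}

One round of all the graphs $H_j$ can be simulated in $O(ch^2)$ rounds of $P$, by moving all messages along their trails one hop at a time. Each iteration has three costs.
\begin{itemize}
\item We simulate $R_0$ rounds for $\cA$. We then simulate $O(\kappa_0\log n)$ rounds, a bound on the diameter of the clusters, in which each cluster elects a leader and counts its vertices.
\item For each group, the partition $(S,T)$ is chosen in $O(h)$ rounds, by a maximum and a prefix sum of these counts over the BFS tree of $P$. The leaders announce it to their clusters in another $O(\kappa_0\log n)$ simulated rounds.
\item The $k$ calls to \cref{lem-paths} take $O(c^2h^2k^2/\eta)$ rounds together.
\end{itemize}
At the end, counting the missed terminals takes $O(kh)$ rounds, and marking the routes takes $O(ch^2)$ rounds. The total is $\poly(\eps^{-1},\log n)\cdot(k^2+R_0+\kappa_0)$. With \cref{lem-sep,lem-glue}, this proves \cref{lem-sub}, and hence \cref{thm-decomp}.

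\section{Expander Routing}\label{sec-route}

This section proves \cref{thm-route}. A connected graph has conductance at least $n^{-2}$, so we may assume $\phi\ge n^{-2}$. We may also assume $L\le2n$. Otherwise, spread the messages of each source--destination pair evenly over $\lceil L/n\rceil$ batches; each batch is an instance with $L=2n$.

Run the algorithm of \cref{thm-decomp} with $\eps=\phi/4$ and $\gamma=\sqrt{\log\log n/\log n}$, and keep the clusters and trails of all levels. Let $W$ be the transition matrix of the lazy random walk on a graph with $m$ edges and conductance at least $\phi'$. By~\cite{JS89}, for every $t\ge C\phi'^{-2}\log n$, where $C$ is an absolute constant,
\begin{equation}\label{eq-mix}
\frac{\deg(u)}{4m}\le W^t(v,u)\le\frac{\deg(u)}{m}\qquad\text{for all }u,v .
\end{equation}
Fix one $t=\poly(\phi^{-1})\log^{O(d)}n$ for which \eqref{eq-mix} holds in $G$ and in all clusters of all levels. In particular, these graphs have diameter at most $t$.

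\subsection{Moving Items}

\begin{lemma}[Transport]\label{lem-transport}
Consider a graph with $m$ edges that satisfies \eqref{eq-mix}. It holds $q$ items and $p\ge1$ bins, with at most $L\deg(v)$ items and $\deg(v)$ bins at each vertex $v$. In $O(t(L+t)m/p)$ rounds the items can be moved into the bins so that each bin receives $O((q+tm)/p)$ items.
\end{lemma}
\begin{proof}
Consider the following diffusion of $z$ tokens. In each of $t$ steps, a vertex $v$ holding $y(v)\deg(v)$ tokens sends $\lfloor y(v)/2\rfloor$ of them over each incident edge. One step changes $y$ into a vector that differs from $Wy$ by at most $1$ in each coordinate. The rows of $W$ sum to $1$, so these errors at most add up. If the initial vector is $y_0$, then $y\le\|y_0\|_\infty+t$ throughout, and the diffusion takes $O(t(\|y_0\|_\infty+t))$ rounds. By \eqref{eq-mix}, at the end
\[
\frac{z}{4m}-t\le y(v)\le\frac zm+t\qquad\text{for all }v .
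\]

First diffuse the items, which leaves at most $(q/m+t)\deg(v)$ of them at $v$. Next, let each bin issue $\lceil4(q+2tm)/p\rceil$ tickets, and diffuse the tickets. This leaves at least $(q/m+t)\deg(v)$ tickets at $v$. Each item takes a different ticket and follows the ticket's path backwards to the bin that issued it. Since $q\le2Lm$ and $p\le2m$, each bin issues $O((L+t)m/p)$ tickets, which gives the round bound.
\end{proof}

\subsection{Ranking Items}

In the \emph{ranking problem}, each item has a key and a content of $O(\log n)$ bits, and at most two items share any key. The holder of each item must learn its \emph{rank}, which is the number of items with a smaller key. It must also learn the content of the other item with the same key, if there is one.

\begin{lemma}[Ranking]\label{lem-rank}
Let $X$ be a top-level cluster with at most $L\deg_X(v)$ items at each vertex $v$, where $kt\le L\le\poly(n)$. The ranking problem can be solved in $L\cdot\poly(\phi^{-1})2^{O(\sqrt{\log n\log\log n})}$ rounds.
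\end{lemma}
\begin{proof}
We give a recursive procedure for a cluster $X$ of any level, with $m_X$ edges. If $m_X<k^2/\eta$, we gather all items at one vertex and return the answers, in $O(Lk^2/\eta)$ rounds.

Otherwise $X$ was produced by \cref{lem-sub}. By \eqref{eq-J}, it comes with $|J|\ge k/2$ clusters $C_j$ of the next level, whose trails lie in $X$. Each $C_j$ has more than $s/2\ge m_X/(2k)$ vertices, and these are distinct edges of $X$. Using binary search over a BFS tree of $X$, split the range of keys into $|J|$ intervals containing $O(Lm_X/k)$ items each. This takes $O(kt\log n)$ rounds.

For each $j\in J$ in turn, apply \cref{lem-transport} in $X$ to the items of the $j$th interval, with the vertices of $C_j$ as bins. This takes $O(k^2tL)$ rounds in all, and each bin receives $O(L+kt)=O(L)$ items. Now recurse in all the $C_j$ in parallel, with a slowdown of $O(ch^2)$. Items with equal keys are in the same $C_j$. Add to each rank the number of items in earlier intervals, and return the answers by reversing the moves.

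Each of the $d$ levels multiplies $L$ by a constant. The slowdown is $\poly(\phi^{-1},\log n)$ at the top level and $\poly(\log n)$ at the others. The total is $L\cdot\poly(k,t,\phi^{-1})\log^{O(d)}n$ rounds, which is the claimed bound.
\end{proof}

\subsection{Routing the Messages}

\begin{proof}[Proof of \cref{thm-route}]
Some component of the top-level decomposition has volume more than $|E|$ in $G$. Otherwise, summing the conductance bound over the components would show that at least $\phi|E|$ edges were deleted. This component is a cluster $X$ whose own volume exceeds $|E|-2\eps|E|\ge|E|/2$. Place $\deg_X(v)$ bins at each vertex $v$ of $X$. Given $O(L\deg(v))$ items at each vertex $v$ of $G$, \cref{lem-transport} moves them into $X$ with $O(L+t)$ items per bin. Then \cref{lem-rank}, with $L$ replaced by $O(L+kt)$, ranks them. Reversing the moves returns the answers. So the ranking problem on $G$ can be solved within the claimed time. We use it twice, comparing keys lexicographically.

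In the first instance, the $i$th message from $u$ to $v$ has key $(\ID(v),1,\ID(u),i)$. Each vertex $v$ also creates two markers, with keys $(\ID(v),0,0,0)$ and $(\ID(v),2,0,0)$. The messages addressed to $v$ are those whose ranks lie strictly between the ranks of its markers.

In the second instance, each message uses its rank as its key, and each vertex creates an empty item for every rank between those of its markers. Each empty item learns the content of the message with the same key. This delivers all messages.
\end{proof}

\section{Conclusions and Open Questions}

The proof needs very little from \cref{lem-ldd}. It uses aggregation inside a piece, and the fact that the vertices of a piece are pairwise close in the graph that was decomposed. So the weak-diameter decomposition of Rozho\v{n} and Ghaffari~\cite{RG20} used in~\cite{CS20} would serve as well, with aggregation over its Steiner trees. The simplification does not come from the stronger black box.

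\paragraph{Open questions.}
Our routing algorithm does not give the tradeoff between preprocessing and query time of~\cite{CHS24}, and we do not know an equally short proof of it. We also do not address two questions raised in~\cite{CS20}: making the clusters vertex-induced, and reaching polylogarithmic deterministic round complexity.

\appendix

\section{Existence of Robust Decompositions}\label{app-exist}

\begin{proof}[Proof of \cref{lem-exist}]
Let the graph have $m\ge1$ edges, and put $\kappa=(1+\log_2m)/\eps$. While some component $X$ that has an edge is not $\kappa$-robust, delete a set $D$ that witnesses this. More than $\kappa|D|$ edges of $X$ lie outside a component of $X-D$ with the most edges. Charge $1/\kappa$ to each of them. A charged edge is either deleted or moves to a component with at most half as many edges. So each edge is charged at most $1+\log_2m$ times, and at most $\eps m$ edges are deleted.
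\end{proof}

\section{Nearly Maximal Short Paths}\label{app-paths}

\begin{proof}[Proof of \cref{lem-paths}]
Form a directed graph on the nodes $(v,i)$, where $v$ is a vertex and $0\le i\le h$. For every edge $uv$ and every $i<h$, add $c$ parallel arcs from $(u,i)$ to $(v,i+1)$, and $c$ from $(v,i)$ to $(u,i+1)$. Each edge thus has $2ch$ arcs. A source at $v$ starts a token at $(v,0)$ with an empty trail.

We run $\lceil4ch/\theta\rceil$ steps. In a step, each vertex $v$ handles the running tokens at its nodes one after another. A token at $(v,i)$ follows the first rule that applies.
\begin{enumerate}
\item If $v$ holds an unmatched sink, the token is matched to it and stops.
\item If some arc leaving $(v,i)$ has never been used, the token crosses it and appends it to its trail.
\item The node $(v,i)$ is declared \emph{dead}. If $i=0$, the token is rejected and stops. Otherwise it goes back over the last arc of its trail and removes that arc from the trail.
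\end{enumerate}
Tokens still running at the end are late. Property (a) is immediate.

Each arc is crossed at most once forwards and once backwards. This gives (b), and shows that a step takes $O(ch)$ rounds. Vertices remember the arc by which each token entered each node, so tokens can retreat, and the outcomes can be sent back along the trails. There are at most $4chm$ moves in total, and a late token moved in every step. This gives (c).

For (d), let $(u,i)$ be dead with $i<h$, and let $uv$ be an edge that the final trails traverse fewer than $c$ times. All $c$ of its arcs from $(u,i)$ to $(v,i+1)$ have been used, and one of them is on no final trail. A token went back over that arc, so $(v,i+1)$ is dead. A rejected source starts at a dead node. By induction, a walk of length at most $h$ that starts there and uses only such edges ends at a vertex with a dead node. That vertex has no unmatched sink, since Rule~1 did not apply when the node was declared dead.
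\end{proof}

\section{Analysis of the Potential Function}\label{app-entropy}

\begin{proof}[Proof of \cref{lem-entropy}]
Give each element $v$ a probability distribution $p_v$ on the $s$ elements, initially concentrated on $v$. Process $M_1,M_2,\dots$ in order. For each edge $uv$, replace both $p_u$ and $p_v$ by their average. The sum of the entropies of the $p_v$, in natural units, starts at $0$ and never exceeds $s\ln s$. It suffices to show that $M_i$ raises it by at least $|M_i|-2e_i$.

Put $a_v=p_v(T_i)$ for $v\in S_i$, and $a_v=p_v(S_i)$ for $v\in T_i$. Initially $\sum_va_v=0$. Averaging over an edge inside $S_i$ or $T_i$ preserves this sum. Averaging over an edge $uv$ between them makes $a_u+a_v=1$, so it raises the sum by at most $1$. Hence $\sum_va_v\le e_i$ just before $M_i$ is processed.

At that time, let $uv\in M_i$, and let $\Delta$ be the total variation distance between $p_u$ and $p_v$. Comparing the masses they give to $S_i$ shows that $\Delta\ge1-a_u-a_v$. Both are at distance $\Delta/2$ from their average $\bar p$. By Pinsker's inequality, averaging them raises the total entropy by
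\[
\operatorname{KL}(p_u\,\|\,\bar p)+\operatorname{KL}(p_v\,\|\,\bar p)\ge\Delta^2\ge2\Delta-1\ge1-2(a_u+a_v).
\]
Summing over the edges of $M_i$ completes the proof.
\end{proof}

\end{document}
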